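\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm d}
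\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Scaling limits of external multi-particle DLA in every dimension]{Scaling limits of external multi-particle DLA in every dimension: absorbed Brownian motions and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Nadtochiy}, \textsc{Shkolnikov} and \textsc{Zhang} proved that the limit points of diffusively scaled multi-particle diffusion-limited aggregation on the plane are Brownian motions absorbed by the limiting aggregate, and that they satisfy the supercooled Stefan condition with an inequality. Their proof rests on planar topology and needs seeds with macroscopic components. We prove the theorem in every dimension and for every convergent sequence of seeds, and we replace the inequality by an exact growth equation with a variable latent heat. We also prove a quantitative form. For $N$ particles, the occupation field agrees with that of an independent random walk absorbed by the realized aggregate up to $N^{-1/\max(d,2)}$ times a power of $\log N$, uniformly over seeds and initial configurations. The power of $N$ is optimal in every dimension.
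\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:intro}

In the \emph{multi-particle diffusion-limited aggregation} (MDLA) process of \textsc{Rosenstock} and \textsc{Marquardt} \cite{RoMa}, a cloud of particles diffuses on a lattice and sticks to a growing aggregate. Like the single-particle model of \textsc{Witten} and \textsc{Sander} \cite{WiSa}, it produces dendritic shapes that are easy to simulate and hard to analyze. In one dimension, the growth rate is known at every density \cite{KeSi,Sly,ElNaSl}. In higher dimensions, linear growth has been proved for several versions of the model at high enough densities \cite{SiSt,Sly,PWZ}, and it is conjectured at all densities.

\medskip

Under the diffusive scaling, one-dimensional MDLA is described by the single-phase supercooled Stefan problem (see \cite{ChSw}, and also \cite{DT,DNS}). That problem can be studied in any dimension through Brownian stopping times \cite{KK,CKK}, but the solutions so obtained come from an optimization problem and not from a particle system. To our knowledge, the only description of the scaling limits of MDLA beyond one dimension is the planar theorem of \textsc{Nadtochiy}, \textsc{Shkolnikov} and \textsc{Zhang} \cite{NSZ}. We begin by recalling their setting.

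\medskip

Fix $d\ge1$ and $T\in(0,\infty)$. Let $h:=N^{-1/d}$ and $\bZ_N:=h\ZZ^d$. The seed $\Gamma^N_{0-}$ is a deterministic union of closed cubes of side $h$ centered at sites of $\bZ_N$, and $N$ particles start from distinct sites outside of it. Each bond carries an independent Poisson clock of rate $h^{-2}/2$, and the contents of its endpoints are exchanged when the clock rings. This defines the underlying paths $\wt X^{i,N}$. At the first time $\tau^{i,N}$ that particle $i$ neighbors a site of the aggregate, it is absorbed and its cube is attached. The rule is repeated instantaneously until no free particle neighbors the aggregate. Denote the aggregate by $\Gamma^N_t$, and put
\[
X^{i,N}_t:=\wt X^{i,N}_{t\wedge\tau^{i,N}},\qquad \mu^{X,N}:=\frac1N\sum_{i=1}^N\delta_{X^{i,N}},\qquad D^N_t(x):=\dist(x,\Gamma^N_t).
\]
As in \cite{NSZ}, these objects are frozen after time $T$, and $\Gamma^N_t:=\Gamma^N_{0-}$ for $t<0$. The pair $(\mu^{X,N},D^N)$ takes values in $\mathcal P(\cD([0,T+1],\RR^d))\times C(\RR^d,\cD([-1,T+1],\RR))$, where the Skorokhod spaces carry the M1 topology and the second factor carries the topology of locally uniform convergence. Our only hypothesis is that the data converge.

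\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The initial empirical measures $\mu^{X,N}_0$ converge in distribution to a deterministic $\mu^X_0\in\mathcal P(\RR^d)$.
\item There is a non-empty closed set $\Gamma_{0-}$ such that $\dist(\cdot,\Gamma^N_{0-})\to\dist(\cdot,\Gamma_{0-})$ locally uniformly.
\end{enumerate}
\end{assumption}

By the exclusion rule, $\mu_0^X$ has a density $u_0\le1$. According to \cite[Theorem 1.2(a)]{NSZ}, every subsequence of $(\mu^{X,N},D^N)$ has a limit point $(\mu^X,D)$ in distribution, and the closed sets $\Gamma_t:=\{D_t=0\}\supset\Gamma_{0-}$ are non-decreasing and right-continuous in $t$. Given a realization of $(\mu^X,D)$, let $W$ be a Brownian motion with the initial law $\mu^X_0$, defined under an auxiliary measure $\bP$, and set
\[
\tau_\eps:=\inf\{t\in[0,T]:\,D_t(W_t)\le\eps\},\quad\eps\ge0,\qquad \tau:=\tau_0.
\]
The main result of \cite{NSZ}, Theorem 1.2(b) there, assumes that $d=2$ and that the diameters of all components of all seeds are bounded away from zero. It identifies $\mu^X$ with the law of $W_{\cdot\wedge\tau}$. If also $\Leb(\Gamma_{0-}\Delta\Gamma^N_{0-})\to0$, it gives
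\begin{equation}\label{eq:NSZ}
\int_{\Gamma_t\setminus\Gamma_{0-}}\varphi(x)\,\dd x\ge\bE\big[\varphi(W_\tau)\,\bone_{\{\tau\le t\}}\big],\qquad 0\le\varphi\in C_c^\infty(\RR^d),\;\; t\in[0,T].
\end{equation}
Equality in \eqref{eq:NSZ} would be the Stefan growth condition with unit latent heat.

\medskip

The proof in \cite{NSZ} uses that a planar Brownian path closes loops around its starting point, and so cannot approach a large connected set without crossing it. For $d\ge3$, a connected set can be polar, and a sequence of such sets can have a non-polar limit. Indeed, for the general particle systems treated in \cite{NSZ}, the conclusion is false when $d\ge3$ (see Example \ref{ex}). Our first theorem shows that it is true for MDLA, whatever the shape of the seed.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let Assumption \ref{asmp} hold. Then, almost every realization of every limit point $(\mu^X,D)$ has the following properties.
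\begin{enumerate}[(a)]
\item On $[0,T]$, the measure $\mu^X$ is the law of $W_{\cdot\wedge\tau}$.
\item The law of $W_{T\wedge\tau}$ has a density $\nu\le1$, which equals $u_0$ a.e.\ on $\Gamma_0$, and
\begin{equation}\label{eq:growth}
\int_{\Gamma_t}\varphi(x)\,\nu(x)\,\dd x=\bE\big[\varphi(W_\tau)\,\bone_{\{\tau\le t\}}\big]
\end{equation}
for all $t\in[0,T]$ and all bounded measurable $\varphi$. In particular, \eqref{eq:NSZ} holds if and only if $\mu^X_0(\Gamma_{0-})=0$, which is the case when $\Leb(\Gamma_{0-}\Delta\Gamma^N_{0-})\to0$.
\item The two functions $u_0$ and $\nu$ determine $\mu^X$.
\item Let $u(t,\cdot)$ be the density of $\bP(W_t\in\cdot\,,\,\tau>t)$. There is a constant $C$, depending only on $d$, such that, for all $t\in[0,T]$, $\eps>0$ and $0\le f\in L^1(\RR^d)$,
\begin{gather}
\int_t^T u(s,x)\,\dd s\le C\,D_t(x)^2\quad\text{for a.e. }x,\label{eq:quadlim}\\
\bE\bigg[\int_{t\wedge\tau_\eps}^{t\wedge\tau}f(W_s)\,\dd s\bigg]\le C\,\eps\sqrt t\;\|f\|_{L^1}.\label{eq:lip}
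\end{gather}
\end{enumerate}
\end{theorem}

The bound \eqref{eq:lip} takes the place of the crossing property of \cite{NSZ}. It says that thickening the aggregate by $\eps$ changes the occupation field by $O(\eps)$, as it would for a flat interface. A consequence of \eqref{eq:quadlim} is that a single lattice site nucleates a limiting aggregate of positive volume (Corollary \ref{cor:nucl}).

\medskip

We deduce Theorem \ref{thm:main} from an estimate for finite $N$. Given a realization of the process, let $S^N$ be a \emph{test particle}: a simple random walk on $\bZ_N$ under $\bP$, with rate $h^{-2}/2$ per bond and initial law $\mu_0^{X,N}$. Let $\wh\tau^N_\eps:=\inf\{t\ge0:\,D^N_t(S^N_t)\le\eps\}$. For $x\in\bZ_N$, we compare the occupation times
\[
v^N_t(x):=\sum_{i=1}^N\int_0^{t\wedge\tau^{i,N}}\!\!\bone_{\{\wt X^{i,N}_s=x\}}\,\dd s,\qquad
\wh v^{N,\eps}_t(x):=N\,\bE\bigg[\int_0^{t\wedge\wh\tau^N_\eps}\!\!\bone_{\{S^N_s=x\}}\,\dd s\bigg],
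\]
both of which lie in $[0,t]$.

\begin{theorem}\label{thm:rate}
Let $\delta_N:=N^{-1/(d\vee2)}(\log N)^{d+10}$. There are constants $C_0=C_0(d)$ and $C=C(d,T)$ such that, for every $q>0$, every $N\ge N_0(d,T,q)$, every seed and every initial configuration, the following holds with probability at least $1-N^{-q}$. For all $t\in[0,T]$, $x\in\bZ_N$ and $\eps\ge0$,
\begin{enumerate}[(a)]
\item $|v^N_t(x)-\wh v^{N,0}_t(x)|\le C\delta_N$,
\item $0\le\wh v^{N,0}_t(x)-\wh v^{N,\eps}_t(x)\le C_0\,\eps\sqrt t+C\sqrt{\delta_N}$.
\end{enumerate}
In no dimension can $\delta_N$ in (a) be replaced by $o(N^{-1/(d\vee2)})$.
\end{theorem}

Thus, the particles that build the aggregate behave as if they were independent of it, up to an error that exceeds their ordinary fluctuations by at most a power of $\log N$. For independent walks with Poisson initial data, the free particles are conditionally Poisson given the history of the aggregate (see \cite{KeSi}, where this is attributed to \textsc{Kurtz}, and \cite[Lemma 2.1]{PWZ}). Theorem \ref{thm:rate}(a) is a substitute for that identity under the exclusion rule and for arbitrary initial data.

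\begin{rmk}
We do not identify $\nu$, and so we do not prove that the limit point is unique. By Theorem \ref{thm:main}(c), this function is all that remains to be determined about $\mu^X$. It need not equal $1$ on $\Gamma_T\setminus\Gamma_{0-}$ (see \cite[Example 5.8]{NSZ}). The linear growth conjecture suggests that, for $d\ge2$, the system freezes at once and $\nu=u_0$. The analogous question of whether single-particle DLA has zero density is open, see \cite{DJ}.
\end{rmk}

The rest of the paper is organized as follows. Section \ref{se:prelim} introduces a larger class of growth rules to which the proofs apply. In Section \ref{se:quad}, we show that the future occupation time vanishes quadratically at every site of the aggregate. This is a stochastic version of the quadratic growth estimate for the obstacle problem \cite{Caf}, whose lattice form was used by \textsc{Levine} and \textsc{Peres} \cite{LP} for internal aggregation. Section \ref{se:test} proves the bounds of Theorem \ref{thm:rate}, the main step being a multiscale estimate of an anticipating stochastic integral. Section \ref{se:limit} proves Theorem \ref{thm:main}(a),(d). Section \ref{se:Stefan} derives parts (b),(c) by arguments from the theory of barrier stopping times \cite{Loy,KK}. The appendix shows that the rate is optimal.

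\section{Preliminaries on a class of absorbed exclusion processes}\label{se:prelim}

In Sections \ref{se:prelim}--\ref{se:test} we use microscopic units. The lattice is $\ZZ^d$, the clocks have rate $1/2$, and the underlying paths are denoted by $\wt X^i$. We condition on the initial positions and put
\[
H:=TN^{2/d},\qquad \ell:=(\log N)^2,\qquad R_*:=\ell\sqrt H,\qquad \alpha:=\begin{cases}3/4,&d=1,\\ 1/2,&d\ge2.\end{cases}
\]

\begin{definition}\label{def:adm}
Let $(A_s)_{s\in[0,H]}$ be a non-decreasing right-continuous family of subsets of $\ZZ^d$ with finitely many jumps, adapted to a filtration in which the clocks are Poisson processes. Let $\tau^i:=\inf\{s\in[0,H]:\,\wt X^i_s\in A_s\}$ and
\[
\rho_s(x):=\#\{i:\,\wt X^i_{s\wedge\tau^i}=x\}.
\]
We call $A$ \emph{admissible}, with a constant $\kappa\ge1$, if $\rho_s(x)\le\kappa$ for all $s$ and $x$.
\end{definition}

The aggregate of Section \ref{se:intro} is admissible with $\kappa=1$. Indeed, a particle first belongs to the aggregate when its own cube is attached, and each cube is attached only once. It makes no difference whether cascades may also pass through corners, as in \cite[Definition 2.1]{NSZ}. We prove the bounds of Theorem \ref{thm:rate} for every admissible family, with constants that also depend on $\kappa$.

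\begin{rmk}
In \cite{SiSt}, a site is attached when the particle on it attempts to jump into the aggregate. If we let the particle complete that jump, we obtain an admissible family with $\kappa=2d$. Each absorbed particle then stops one step away from a distinct attached site, so limiting densities are still at most $1$. Hence, Theorems \ref{thm:main} and \ref{thm:rate} hold for this rule too, with the same proofs.
\end{rmk}

Constants $c,C$ may depend on $d,\kappa,T$, and $N$ is large. A quantity is \emph{negligible} if it is at most $N^{-q}$ for every $q$ and all $N\ge N_0(d,\kappa,T,q)$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. This property is preserved under intersections of $N^C$ events.

\medskip

We write $\la\cdot,\cdot\ra$ for the scalar product on $\ZZ^d$, $B(x,R)$ for the closed lattice ball, and
\[
L\phi(y):=\frac12\sum_{z\sim y}\big(\phi(z)-\phi(y)\big),\qquad |\nabla\phi|^2(y):=\sum_{z\sim y}\big(\phi(z)-\phi(y)\big)^2.
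\]
Thus, $\sum_y|\nabla\phi|^2(y)=4\la\phi,-L\phi\ra$. The configuration of free particles, and their past and future occupation times, are
\[
\eta_s:=\rho_s\bone_{\ZZ^d\setminus A_s}\in\{0,1\}^{\ZZ^d},\qquad v_s:=\int_0^s\eta_r\,\dd r,\qquad w_s:=\int_s^H\eta_r\,\dd r.
\]
When the clock of $\{y,z\}$ rings at time $s$, the sum $\la\phi,\rho_s\ra$ changes by $(\eta_{s-}(y)-\eta_{s-}(z))(\phi(z)-\phi(y))$. Therefore, if
\begin{equation}\label{eq:M}
M_s:=\rho_s-\rho_0-Lv_s,
\end{equation}
then $M_s(\phi):=\la\phi,M_s\ra$ is a martingale for every deterministic summable $\phi$, and its predictable quadratic variation grows at the rate
\begin{equation}\label{eq:QV}
\frac12\sum_{\text{bonds }\{y,z\}}\big(\eta_s(y)-\eta_s(z)\big)^2\big(\phi(y)-\phi(z)\big)^2\le\la\eta_s,|\nabla\phi|^2\ra.
\end{equation}
We use Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG}: if $Z$ is a martingale with $Z_0=0$ and jumps of size at most $1$, then
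\begin{equation}\label{eq:Freedman}
\PP\big(|Z_s|\ge\lambda\text{ and }\la Z\ra_s\le j\text{ for some }s\big)\le2\exp\Big(-\frac{\lambda^2}{2(j+\lambda)}\Big),\qquad\lambda,j>0.
\end{equation}

Let $S$ be the random walk with the generator $L$, started from $x$ under $\bP_x$. Let $P_r:=e^{rL}$ and $p_r(x):=\bP_0(S_r=x)$. By \eqref{eq:Freedman} and by Plancherel's identity, respectively,
\begin{gather}
\bP_0\Big(\sup_{r\le a}|S_r|>\ell\sqrt a\Big)\ \text{ is negligible, uniformly in }a\ge1,\label{eq:tail}\\
\sum_y|\nabla p_b|^2(y)\le C(b\vee1)^{-1-d/2},\qquad b\ge0.\label{eq:grad}
\end{gather}
Let $\Lambda$ be the set of sites within distance $R_*$ of an initial position. It has at most $N^C$ elements. Each $\wt X^i$ is a copy of $S$, so w.o.p.\ no particle leaves $\Lambda$ or jumps more than $2dH$ times by time $H$. We work on this event throughout. On it,
\begin{equation}\label{eq:TV}
v_H=0\ \text{ outside of }\Lambda,\qquad \sum_x\int_0^H|\dd M_s(x)|\le CNH.
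\end{equation}

Finally, for finite $U\subset\ZZ^d$, let $G_U(y,z)$ be the expected time that $S$, started from $y$, spends at $z$ before leaving $U$. Put $\gamma(R):=R$, $\log R$ or $1$ according to whether $d=1$, $d=2$ or $d\ge3$. The following facts are standard (see \cite[Chapter 1]{Law}), with constants depending only on $d$. For $U=B(x,R)$ and $R\ge2$,
\begin{equation}\label{eq:Green}
\sum_zG_U(y,z)\le CR^2,\qquad G_U(y,z)\le C\gamma(R)\,(1+|y-z|)^{-(d-2)^+}.
\end{equation}
If $R\ge1$, $\phi\ge0$ and $L\phi=0$ on $B(x,2R)$, then Harnack's inequality holds:
\begin{equation}\label{eq:Harnack}
\max_{B(x,R)}\phi\le C\min_{B(x,R)}\phi.
\end{equation}

\section{Occupation times near the aggregate}\label{se:quad}

We first bound the noise after time $s$ in terms of the occupation time that remains.

\begin{lemma}\label{le:noise}
Let $\phi$ be deterministic and summable. Then, w.o.p., uniformly in $\phi$,
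\[
|M_{s'}(\phi)-M_s(\phi)|\le3\ell\,\big\la1+w_s,|\nabla\phi|^2\big\ra^{1/2}\qquad\text{for all }0\le s\le s'\le H.
\]
\end{lemma}

\begin{proof}
Normalize $\sum_y|\nabla\phi|^2(y)=1$, so that the jumps of $M(\phi)$ are at most $1$. Let $V_s:=\la w_s,|\nabla\phi|^2\ra\le H$. For integers $0\le n\le H$ and $1\le j\le H+1$, the bounds \eqref{eq:QV} and \eqref{eq:Freedman} give
\[
\PP\Big(\sup_{r\in[n,H]}|M_r(\phi)-M_n(\phi)|>\ell\sqrt j,\ V_n\le j\Big)\le2e^{-\ell/4}.
\]
Hence, w.o.p.\ none of these events occurs. Given $s$, take $n=\lfloor s\rfloor$ and $j=\lfloor V_n\rfloor+1\le V_s+2$. The increment is then at most $2\ell\sqrt{V_s+2}\le3\ell\sqrt{V_s+1}$.
\end{proof}

The next proposition is where the bound $\rho\le\kappa$ enters. It makes no use of the geometry of $A$.

\begin{proposition}\label{prop:quad}
There is a constant $K=K(d,\kappa)$ such that, w.o.p.,
\[
w_s(x)\le K\big(\dist(x,A_s)^2+\ell^4\big)\qquad\text{for all }s\in[0,H],\ x\in\ZZ^d.
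\]
\end{proposition}

\begin{proof}
In this proof the constants depend only on $d$ and $\kappa$. By \eqref{eq:TV}, it is enough to consider $x\in\Lambda$. We may assume that the conclusion of Lemma \ref{le:noise} holds for all the functions $G_{B(x,2R)}(y,\cdot)$ with $x\in\Lambda$, $R\in\{1,2,4,\ldots\}$, $R^2<H$ and $y\in B(x,R)$.

Fix $s$ and $x$, and write $\overline w_R:=\max_{B(x,R)}w_s$. Let $R$ be as above, suppose that $B(x,R)$ meets $A_s$, and put $U:=B(x,2R)$. The function
\[
\psi(y):=w_s(y)+\la G_U(y,\cdot),Lw_s\ra
\]
is harmonic in $U$ and equals $w_s$ outside of $U$, so it is non-negative. By \eqref{eq:M},
\[
Lw_s=\rho_H-\rho_s-(M_H-M_s),\qquad|\rho_H-\rho_s|\le\kappa.
\]
For $\phi=G_U(y,\cdot)$, the function $|\nabla\phi|^2$ is supported in $B(x,4R)$ and has the sum $4G_U(y,y)\le CR$. Thus, \eqref{eq:Green} and Lemma \ref{le:noise} yield
\[
\max_{B(x,R)}|\psi-w_s|\le E:=CR^2+C\ell\sqrt{R(1+\overline w_{4R})}.
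\]
Since $w_s$ vanishes on $A_s$, we have $\min_{B(x,R)}\psi\le E$. By \eqref{eq:Harnack}, $\overline w_R\le CE$, and Young's inequality gives
\begin{equation}\label{eq:iter}
\overline w_R\le C_1(R^2+\ell^4)+\tfrac1{32}\,\overline w_{4R}
\end{equation}
for some $C_1\ge1$.

We claim that $\overline w_R\le2C_1(R^2+\ell^4)$ for every dyadic $R$ such that $B(x,R)$ meets $A_s$. This is trivial if $R^2\ge H$, as $w_s\le H$. By \eqref{eq:iter}, the claim for $4R$ implies the claim for $R$, so it follows by downward induction. It remains to take the smallest such $R$.
\end{proof}

\section{Comparison with a test particle}\label{se:test}

In microscopic units, the density of the test particle and its occupation time are
\[
\wh\eta_s(x):=\sum_y\rho_0(y)\,\bP_y\big(S_s=x,\ S_r\notin A_r\text{ for all }r\le s\big),\qquad\wh v_t:=\int_0^t\wh\eta_s\,\dd s.
\]
We set $\wh\eta_s:=0$ for $s>H$. Note that $\wh\eta_s\le P_s\rho_0\le1$. The goal of Subsections \ref{sub:dual}--\ref{sub:multi} is the following estimate.

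\begin{proposition}\label{prop:rate}
W.o.p., $|v_t(x)-\wh v_t(x)|\le C(\log N)^{d+10}H^\alpha$ for all $t\le H$ and $x\in\ZZ^d$.
\end{proposition}

Outside of $\Lambda$, the function $v_H$ vanishes and $\wh v_H$ is negligible. By a union bound and a translation, it is therefore enough to treat $x=0$.

\subsection{The dual function}\label{sub:dual}

Fix $t\le H$. For $s<t$, let
\[
\Psi_s(x):=\int_0^{t-s}\bP_x\big(S_r=0,\ S_{r'}\notin A_{s+r'}\text{ for all }r'\le r\big)\,\dd r,\qquad\Phi_s:=\int_0^{t-s}p_r\,\dd r,
\]
and let $\Psi_s:=\Phi_s:=0$ for $s\in[t,\infty]$. Then $0\le\Psi_s\le\Phi_s$, and $\Psi_s=0$ on $A_s$. Because $A$ grows, $\Psi_s(x)$ is \emph{non-increasing} in $s$. It is also Lipschitz in $s$, including at the jump times of $A$, as one sees by applying the Markov property on the event that $S$ does not move during a short interval. For almost every $s<t$, the backward equation reads
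\begin{equation}\label{eq:back}
\partial_s\Psi_s+L\Psi_s+\bone_{\{0\}}=m_s,\qquad\text{where }\ m_s:=\bone_{A_s}\big(L\Psi_s+\bone_{\{0\}}\big)\ge0.
\end{equation}
Put $m_s:=0$ for $s\ge t$. Since $\partial_s\Psi_s\le0$ and $\sum_xL\Psi_s(x)=0$, we get
\begin{equation}\label{eq:mass}
\sum_xm_s(x)\le1,\qquad L\Psi_s\ge-\bone_{\{0\}},\qquad\sum_x\big(L\Psi_s(x)\big)^+\le1.
\end{equation}
By right-continuity, these bounds hold for every $s$.

Apply the product rule to $\la\Psi_s,\rho_s\ra$. We have $\la\partial_s\Psi_s,\rho_s\ra=\la\partial_s\Psi_s,\eta_s\ra$, $\la m_s,\eta_s\ra=0$ and $\la\Psi_0,\rho_0\ra=\wh v_t(0)$. Hence,
\begin{equation}\label{eq:dual}
v_t(0)-\wh v_t(0)=\int_0^t\la\Psi_s,\dd M_s\ra.
\end{equation}
This is a pathwise Stieltjes integral. The integrand depends on the future of the aggregate, so martingale estimates do not apply to it directly. We use its monotonicity instead. If $F\ge0$ is continuous and non-increasing with $F_t=0$, and $Z$ is c\`adl\`ag of finite variation, then integration by parts gives
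\begin{equation}\label{eq:Abel}
\bigg|\int_{(s',t]}F_s\,\dd Z_s\bigg|\le F_{s'}\sup_{s\in[s',t]}|Z_s-Z_{s'}|.
\end{equation}

\subsection{Green's functions along a growing set}

For $R\ge1$, let
\[
\theta_R(y):=\inf\{s\in[0,H]:\,\dist(y,A_s)\le R\}\in[0,H]\cup\{\infty\}.
\]
We need to know that $\Psi_s(y)$ is typically small by the time the aggregate comes close to $y$. This holds for every growing set, for a deterministic reason: removing a site $z$ lowers $G(0,0)$ by $G(z,0)^2/G(z,z)$, and these decrements have a bounded sum. The corresponding formula for capacity increments is familiar in the study of DLA, see, e.g., \cite{LS}.

\begin{lemma}\label{le:Green}
For every $R\ge1$,
\[
\sum_{y:\,\theta_R(y)<\infty}G_{B(0,R_*)\setminus A_{\theta_R(y)}}(y,0)\le C\gamma(R_*)\,R^{d/2}R_*^{(d\wedge2)/2}\le C\ell^{3/2}R^{d/2}H^\alpha.
\]
\end{lemma}

\begin{proof}
The second inequality follows from the definitions. Write $\gamma:=\gamma(R_*)$. By \eqref{eq:Green}, the sites with $|y|\le8R$ contribute at most $C\gamma(R\wedge R_*)^{d\wedge2}$, which is within the claimed bound.

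Let $\lambda\in\{8R,16R,\ldots\}$ with $\lambda<R_*$. Cover the shell $\{\lambda<|y|\le(2\lambda)\wedge R_*\}$ by at most $C(\lambda/R)^d$ balls of radius $R$, with centers in the shell that are more than $R$ apart. Split the centers into at most $C$ classes, in each of which they are more than $6R$ apart, and fix one class. Discard the centers $c$ for which $B(c,2R)$ does not meet $A_H$, since $\theta_R=\infty$ on $B(c,R)$ for those. Enumerate the others as $c_1,\ldots,c_J$ in the order of increasing $\theta_{2R}(c_j)$. Pick $z_j\in B(c_j,2R)\cap A_{\theta_{2R}(c_j)}$, and set
\[
U_j:=B(0,2R_*)\setminus\{z_1,\ldots,z_j\},\qquad G_j:=G_{U_j},\qquad 0\le j\le J.
\]

Let $y\in B(c_j,R)$ with $\theta_R(y)<\infty$. Then $\theta_R(y)\ge\theta_{2R}(c_j)$, so $z_1,\ldots,z_{j-1}\in A_{\theta_R(y)}$. Moreover, $B(c_j,4R)\subset U_{j-1}\setminus\{0\}$. By domain monotonicity and \eqref{eq:Harnack},
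\begin{equation}\label{eq:cell}
G_{B(0,R_*)\setminus A_{\theta_R(y)}}(y,0)\le G_{j-1}(y,0)\le C\,G_{j-1}(z_j,0).
\end{equation}
The strong Markov property and the symmetry of Green's functions give
\[
G_{j-1}(0,0)-G_j(0,0)=\frac{G_{j-1}(z_j,0)^2}{G_{j-1}(z_j,z_j)},\qquad G_0(0,0)-G_J(0,0)\le\max_jG_0(z_j,0).
\]
As $|z_j|\ge\lambda/2$, we infer from \eqref{eq:Green} that
\[
\sum_{j=1}^JG_{j-1}(z_j,0)^2\le C\gamma^2\lambda^{-(d-2)^+}.
\]
By \eqref{eq:cell} and the Cauchy--Schwarz inequality, the class contributes at most
\[
CR^d\,(\lambda/R)^{d/2}\,\gamma\,\lambda^{-(d-2)^+/2}=C\gamma R^{d/2}\lambda^{(d\wedge2)/2}.
\]
Summing over the classes and over $\lambda$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:Green}
For $1\le a\le H$ and $R:=\ell\sqrt a$,
\[
\sum_x\big(P_a\Psi_{\theta_R(x)}\big)(x)\le C\ell^{3/2}R^{d/2}H^\alpha.
\]
\end{corollary}

\begin{proof}
The sum equals $\sum_{x,y}p_a(y-x)\Psi_{\theta_R(x)}(y)$. The pairs with $|x-y|>R$ contribute a negligible amount, by \eqref{eq:tail} and $\sum_y\Phi_0(y)\le H$. For the other pairs, $\theta_{2R}(y)\le\theta_R(x)$, so they contribute at most $\sum_y\Psi_{\theta_{2R}(y)}(y)$. Next, for $s\le H$,
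\[
\Psi_s(y)\le G_{B(0,R_*)\setminus A_s}(y,0)+\int_0^H\bP_y\Big(S_r=0,\ \sup_{r'\le r}|S_{r'}|>R_*\Big)\,\dd r.
\]
By time reversal and \eqref{eq:tail}, the sum of the last term over $y$ is negligible. Now apply Lemma \ref{le:Green} with the radius $2R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}\label{sub:multi}

Let $b$ range over $\{0,1,2,4,\ldots\}\cap[0,H)$, and put $a:=b\vee1$. The intervals $[b,b+a]$ are consecutive and cover $[0,H]$, and there are at most $C\log N$ of them. We work on the event where Proposition \ref{prop:quad} holds and where Lemma \ref{le:noise} holds for the functions $p_b(\cdot-x)$, for all such $b$ and all $|x|\le R_*$. This event has overwhelming probability and does not depend on $t$. The rest of the argument is deterministic.

\medskip

\noindent\textbf{Step 1: decomposition into scales.} Define the non-negative functions
\[
f^a_s:=\int_0^{a\wedge(t-s)^+}p_r\,\dd r,\qquad g^a_s:=\int_0^aP_rm_{s+r}\,\dd r.
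\]
Differentiating $r\mapsto P_r\Psi_{s+r}$ and using \eqref{eq:back}, we find
\begin{equation}\label{eq:Duhamel}
\Psi_s-P_a\Psi_{s+a}=f^a_s-g^a_s.
\end{equation}
The same identity with $t$ in place of $a$ shows that $f^a_s,\,g^a_s\le\Phi_0$. By telescoping, $\Psi_s=\sum_bP_b(f^a_{s+b}-g^a_{s+b})$. Fix $b$ and write $Z^x_s:=M_s(p_b(\cdot-x))$. In view of \eqref{eq:dual}, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_x\bigg|\int_0^tf^a_{s+b}(x)\,\dd Z^x_s\bigg|+\sum_x\bigg|\int_0^tg^a_{s+b}(x)\,\dd Z^x_s\bigg|\le C\ell^{(d+9)/2}H^\alpha.
\end{equation}

We have $|\dd Z^x_s|\le\sum_y|\dd M_s(y)|$ for every $x$. Thus, by \eqref{eq:TV}, we may discard any part of the integrands whose sum over $x$ is negligible uniformly in $s$. Since $\sum_{|x|>R_*}\Phi_0(x)$ is negligible, we restrict to $|x|\le R_*$.

By Lemma \ref{le:noise}, \eqref{eq:grad} and $w_0\le H$, we have $\sup_s|Z^x_s|\le C\ell\sqrt H\,a^{-1/2-d/4}$. Also, $f^a_s$ is non-increasing in $s$ and $\sum_xf^a_0(x)\le a$. Hence, by \eqref{eq:Abel}, the first sum in \eqref{eq:goal} is at most $C\ell\sqrt H\,a^{1/2-d/4}\le C\ell H^\alpha$.

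\medskip

\noindent\textbf{Step 2: before the aggregate comes close.} Put
\[
R:=\ell\sqrt a,\qquad s_x:=\big(\theta_R(x)-a-b\big)^+.
\]
If $0<s\le s_x$ and $r<a$, then $m_{s+b+r}$ vanishes on $B(x,R)$. By \eqref{eq:mass}, for $s>0$,
\[
\sum_xg^a_{s+b}(x)\,\bone_{\{s\le s_x\}}\le\int_0^a\bP_0(|S_r|>R)\,\dd r,
\]
which is negligible. It remains to bound the integrals over $(s_x,t]$, for the sites with $s_x<t$.

\medskip

\noindent\textbf{Step 3: after the aggregate comes close.} For such a site $x$ and $|y-x|\le R+1$, Proposition \ref{prop:quad} gives
\[
1+w_{s_x}(y)\le1+2a+w_{\theta_R(x)}(y)\le C\ell^4a.
\]
For the other $y$ we have $w_{s_x}(y)\le H$, and the sum of $|\nabla p_b|^2(y-x)$ over them is negligible. Lemma \ref{le:noise} and \eqref{eq:grad} therefore yield
\begin{equation}\label{eq:osc}
\sup_{s\in[s_x,t]}|Z^x_s-Z^x_{s_x}|\le C\ell^3a^{-d/4}.
\end{equation}
By \eqref{eq:Duhamel}, $g^a_{s+b}(x)=F_s-\Psi_{s+b}(x)$, where $F_s:=f^a_{s+b}(x)+P_a\Psi_{s+b+a}(x)$. Both terms are continuous and non-increasing in $s$ and vanish at $s=t$. Moreover,
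\[
0\le\Psi_{s_x+b}(x)\le F_{s_x}\le f^a_0(x)+\big(P_a\Psi_{\theta_R(x)}\big)(x).
\]
We apply \eqref{eq:Abel} to both terms, and then use \eqref{eq:osc} and Corollary \ref{cor:Green}:
\[
\sum_{|x|\le R_*:\,s_x<t}\bigg|\int_{(s_x,t]}g^a_{s+b}(x)\,\dd Z^x_s\bigg|\le C\ell^3a^{-d/4}\big(a+\ell^{3/2}R^{d/2}H^\alpha\big).
\]
Here, $a^{1-d/4}\le H^\alpha$ and $a^{-d/4}R^{d/2}=\ell^{d/2}$. This proves \eqref{eq:goal} and the proposition. \qed

\subsection{Enlarging the aggregate}

The next lemma is deterministic. It shows that a growing set on which little occupation time remains can be added to the aggregate at a small cost.

\begin{lemma}\label{le:shift}
Let $A'_s\supset A_s$ be another non-decreasing right-continuous family with finitely many jumps, and define $\wh v'$ from $A'$ as $\wh v$ is defined from $A$. Suppose that, for some $\beta>0$,
\[
\wh v_H(x)-\wh v_s(x)\le\beta\qquad\text{for all }s\in[0,H],\ x\in A'_s.
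\]
Then, $0\le\wh v_t-\wh v'_t\le2\sqrt{\beta t}$ on $\ZZ^d$ for all $t\le H$.
\end{lemma}

\begin{proof}
The lower bound is clear, and it suffices to prove the upper bound at the origin. Let $\Psi'$ and $m'$ be the functions of Subsection \ref{sub:dual} for $A'$. By Dynkin's formula, $\wh\eta_s-\int_0^sL\wh\eta_r\,\dd r$ is $\rho_0$ minus the mass killed by time $s$, so it is non-increasing in $s$. Fix $r\ge0$ and apply the product rule to $s\mapsto\la\Psi'_s,\wh\eta_{s+r}\ra$. By \eqref{eq:back},
\begin{equation}\label{eq:shift}
\int_0^t\wh\eta_{s+r}(0)\,\dd s\le\la\Psi'_0,\wh\eta_r\ra+\int_0^t\la m'_s,\wh\eta_{s+r}\ra\,\dd s.
\end{equation}
The left-hand side is at least $\wh v_t(0)-r$. By \eqref{eq:mass},
\[
\la\Psi'_0,\wh\eta_r\ra\le\la\Psi'_0,P_r\rho_0\ra=\wh v'_t(0)+\int_0^r\la L\Psi'_0,P_{r'}\rho_0\ra\,\dd r'\le\wh v'_t(0)+r.
\]
Now average \eqref{eq:shift} over $r\in[0,\delta]$. The function $m'_s$ is supported in $A'_s$ and has sum at most $1$, so $\int_0^\delta\la m'_s,\wh\eta_{s+r}\ra\,\dd r\le\beta$. We obtain $\wh v_t(0)-\wh v'_t(0)\le\delta+\beta t/\delta$, and we choose $\delta=\sqrt{\beta t}$.
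\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We have $v^N_t(hx)=h^2v_{t/h^2}(x)$, and likewise for the test particle. Since $h^2H^\alpha=T^\alpha N^{-1/(d\vee2)}$, part (a) is Proposition \ref{prop:rate}.

For part (b), let $A'_s:=\{x:\,D^N_{h^2s}(hx)\le\eps\}$. Its sites are within distance $\eps/h+\sqrt d$ of $A_s$. By Propositions \ref{prop:quad} and \ref{prop:rate}, w.o.p.\ the hypothesis of Lemma \ref{le:shift} holds for all $\eps$ with $h^2\beta=2K\eps^2+C\delta_N$. This gives (b). The optimality is Proposition \ref{prop:opt}.
\end{proof}

\begin{rmk}
The same rate holds for the time marginals, absorbed particles included. Fix $\varphi\in C^2_c(\RR^d)$ and let $\phi:=\varphi(h\,\cdot)$. By \eqref{eq:M} and Dynkin's formula, with $s=t/h^2$,
\[
\frac1N\sum_{i=1}^N\varphi(X^{i,N}_t)-\bE\big[\varphi(S^N_{t\wedge\wh\tau^N_0})\big]=\frac1N\la L\phi,v_s-\wh v_s\ra+\frac1NM_s(\phi).
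\]
Both $|L\phi|$ and $|\nabla\phi|^2$ have sums $O(h^2N)$. By Proposition \ref{prop:rate} and Lemma \ref{le:noise}, the right-hand side is $O(\delta_N)$ w.o.p., uniformly in $t\le T$.
\end{rmk}

\section{Limit points as absorbed Brownian motions in every dimension}\label{se:limit}

We return to macroscopic units and fix a limit point $(\mu^X,D)$. Let $\pi^N$ be the empirical measure of the pairs $(\wt X^{i,N},\tau^{i,N}\wedge T)$ on $\cD([0,T+1],\RR^d)\times[0,T]$, and denote the coordinates on this space by $(\xi,\zeta)$. By \cite[Proposition A.1]{NSZ}, applied after a uniformly random relabeling of the particles, the first marginal of $\pi^N$ converges in probability to the law of $W$. In particular, the sequence $(\pi^N)$ is tight. Passing to a subsequence and using the Skorokhod Representation Theorem, we may assume that
\[
(\pi^N,\mu^{X,N},D^N)\longrightarrow(\pi,\mu^X,D)\quad\text{almost surely}.
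\]
The conclusions of Theorem \ref{thm:rate} and Proposition \ref{prop:quad} are statements about $(\pi^N,D^N)$. By the Borel--Cantelli Lemma, almost surely they hold for all large $N$. We fix a realization with all these properties.

Call $t\in[0,T]$ \emph{regular} if $D^N_t\to D_t$ locally uniformly. All but countably many times are regular (see \cite[Remark 3.4]{NSZ}). For a path $\xi$, let
\[
\sigma_\eps(\xi):=T\wedge\inf\{t\ge0:\,D_t(\xi_t)\le\eps\},
\]
and define $\sigma^N_\eps$ in the same way from $D^N$. Under $\pi^N$ we have $\zeta=\sigma^N_0(\xi)$.

\begin{lemma}\label{le:semi}
If c\`adl\`ag paths $\xi^N$ converge uniformly to a continuous path $\xi$, then
\[
\liminf_{N\to\infty}\sigma^N_0(\xi^N)\ge\sigma_0(\xi)\qquad\text{and}\qquad\limsup_{N\to\infty}\sigma^N_{2\eps}(\xi^N)\le\sigma_\eps(\xi),\quad\eps>0.
\]
\end{lemma}

\begin{proof}
Suppose that the lower limit is $t<T$. Along a subsequence, there are $t_N\to t$ with $\xi^N_{t_N}\in\Gamma^N_{t_N}$. For regular $t'>t$, we get $D_{t'}(\xi_t)\le\lim|\xi_t-\xi^N_{t_N}|=0$. By right-continuity, $D_t(\xi_t)=0$, which proves the first claim.

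If $D_t(\xi_t)\le\eps$ for some $t<T$, then, for regular $t'>t$ close to $t$,
\[
\lim_{N\to\infty}D^N_{t'}(\xi^N_{t'})=D_{t'}(\xi_{t'})\le\eps+|\xi_{t'}-\xi_t|<2\eps.
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(d)]
Convergence in M1 to a continuous path is uniform. Hence, Lemma \ref{le:semi} and a Skorokhod representation of $\pi^N\to\pi$ give
\begin{equation}\label{eq:oneside}
\zeta\ge\sigma_0(\xi)\qquad\pi\text{-almost surely}.
\end{equation}
Let $0\le f\in C_c(\RR^d)$, $t\le T$ and $\eps>0$. By Theorem \ref{thm:rate},
\[
\frac1N\sum_{x\in\bZ_N}f(x)\,v^N_t(x)\le\bE\bigg[\int_0^{t\wedge\sigma^N_{2\eps}(S^N)}f(S^N_s)\,\dd s\bigg]+2C_0\,\eps\sqrt t\,\|f\|_{L^1}+o(1).
\]
The left-hand side is the expectation of $\int_0^{t\wedge\zeta}f(\xi_s)\,\dd s$ under $\pi^N$. On the right, $S^N$ converges to $W$ in law, so we may use a Skorokhod representation, Lemma \ref{le:semi} and Fatou's Lemma for bounded variables. Together with \eqref{eq:oneside}, this gives
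\begin{equation}\label{eq:sandwich}
\begin{split}
\bE\bigg[\int_0^{t\wedge\tau}f(W_s)\,\dd s\bigg]&\le\EE^\pi\bigg[\int_0^{t\wedge\zeta}f(\xi_s)\,\dd s\bigg]\\
&\le\bE\bigg[\int_0^{t\wedge\tau_\eps}f(W_s)\,\dd s\bigg]+2C_0\,\eps\sqrt t\,\|f\|_{L^1}.
\end{split}
\end{equation}
Since $\tau_\eps\le\tau$ and $\eps$ is arbitrary, the first inequality is an equality. Taking $t=T$ and $f\uparrow1$, we find $\EE^\pi[\zeta]=\EE^\pi[\sigma_0(\xi)]$. By \eqref{eq:oneside}, $\zeta=\sigma_0(\xi)$ holds $\pi$-almost surely. The map $(\xi,\zeta)\mapsto\xi_{\cdot\wedge\zeta}$ sends $\pi^N$ to $\mu^{X,N}$ and is continuous wherever $\xi$ is a continuous path. Thus, it sends $\pi$ to $\mu^X$, which proves (a).

The outer terms of \eqref{eq:sandwich} give \eqref{eq:lip} for $f\in C_c(\RR^d)$, and hence for all integrable $f\ge0$. By Proposition \ref{prop:quad}, $v^N_T-v^N_t\le2K(D^N_t)^2+o(1)$ uniformly on $\bZ_N$. Testing against $f$ and passing to the limit, we obtain \eqref{eq:quadlim} for regular $t$. The other times follow by approximation from the right.
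\end{proof}

For $d\le2$, \cite[Theorem 4.1]{NSZ} covers arbitrary underlying systems with nearest neighbor jumps whose empirical measures converge to a Wiener measure, provided the components of the seeds are macroscopic. The next example shows that this generality is not available in higher dimensions, so that some use of the dynamics, such as the martingale property of \eqref{eq:M}, is necessary.

\begin{example}\label{ex}
Let $d\ge3$, and consider
\[
Q:=[0,1]^{d-1}\times\{0\},\qquad Y_k:=[0,1]\times\{0,\tfrac1k,\ldots,1\}^{d-2}\times\{0\}.
\]
Let $\Gamma^N_{0-}$ be the union of the cubes that meet $Y_{k_N}$, and start the exclusion process from configurations approximating the uniform law on $[2,3]^d$. Each $Y_k$ is compact and polar. Therefore, if $k_N\to\infty$ slowly enough, the expected fraction of the paths that come within distance $h$ of the seed by time $T+1$ tends to $0$. Replace these paths by constant paths at distinct remote sites that no other path visits.

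The new system has nearest neighbor jumps, obeys the exclusion rule and has the same Wiener limit. The seeds converge to $Q$, their volumes tend to $0$, and their components have diameter at least $1$. So, all the assumptions of \cite[Section 2]{NSZ} hold. However, no particle is absorbed, whereas Brownian motion hits $\Gamma_t=Q$ before time $T$ with positive probability.
\end{example}

\section{Connection with the Stefan problem with variable latent heat}\label{se:Stefan}

By Theorem \ref{thm:main}(a), the limiting particles are stopped at a barrier of Root type. The link between such stopping times and weighted Stefan problems is established in \cite{KK}, and the last step in the proof of part (c) follows \textsc{Loynes} \cite{Loy}. As our data need not have compact support, we give direct proofs.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The measure $\mu^{X,N}_t$ gives mass at most $1/N$ to each site. By part (a), $W_{t\wedge\tau}$ therefore has a density bounded by $1$, which we now denote by $\rho_t$. Thus, $\rho_0=u_0$ and $\rho_T=\nu$. Since the sets $\Gamma_t$ are closed, non-decreasing and right-continuous,
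\[
\{\tau\le t\}=\{W_{t\wedge\tau}\in\Gamma_t\}\qquad\text{and}\qquad u(t,\cdot)=\rho_t\bone_{\RR^d\setminus\Gamma_t}.
\]
Let $w_t:=\int_t^Tu(s,\cdot)\,\dd s$. By It\^o's formula, $\frac12\Delta w_t=\nu-\rho_t$ in the sense of distributions. Both $w_t$ and $\nu-\rho_t$ are bounded and integrable, so $w_t$ and its first and second derivatives belong to $L^2(\RR^d)$. The gradient of a Sobolev function vanishes a.e.\ on its zero set \cite[Lemma 7.7]{GT}. As $w_t=0$ a.e.\ on $\Gamma_t$, two applications of this fact give $\Delta w_t=0$ a.e.\ on $\Gamma_t$. Hence,
\begin{equation}\label{eq:rho}
\rho_t=u(t,\cdot)+\nu\,\bone_{\Gamma_t}\quad\text{a.e.},\qquad t\in[0,T].
\end{equation}
This proves \eqref{eq:growth} and, for $t=0$, that $\nu=u_0$ a.e.\ on $\Gamma_0$.

If $\mu^X_0(\Gamma_{0-})=0$, then $\nu=0$ a.e.\ on $\Gamma_{0-}$, and \eqref{eq:NSZ} follows from $\nu\le1$. Conversely, \eqref{eq:NSZ} for $t=0$ says that $u_0\bone_{\Gamma_0}\le\bone_{\Gamma_0\setminus\Gamma_{0-}}$ a.e., which forces $\mu_0^X(\Gamma_{0-})=0$. Finally, let $E_N$ be the union of the initially occupied cubes. Then $\bone_{E_N}\to u_0$ weakly-$*$ in $L^\infty$, and $\Leb(E_N\cap\Gamma_{0-})\le\Leb(\Gamma_{0-}\setminus\Gamma^N_{0-})$. So, $\Leb(\Gamma_{0-}\Delta\Gamma^N_{0-})\to0$ implies $\mu^X_0(\Gamma_{0-})=0$.
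\end{proof}

In view of \eqref{eq:rho}, every limit point solves
\[
\partial_t\big(u+\nu\,\bone_{\Gamma_t}\big)=\tfrac12\Delta u
\]
in the sense of distributions. This is the weak form of the supercooled Stefan problem with the temperature $-u$ and the time-independent latent heat $\nu(x)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Consider a second realization, possibly of another limit point, with the same $u_0$ and $\nu$. Mark its objects by primes, and use the same Brownian motion $W$. Let $y_t:=\int_0^t(u-u')(s,\cdot)\,\dd s$. By It\^o's formula, $\frac12\Delta y_t=\rho_t-\rho'_t$. In particular, $y_T$ is harmonic and square integrable, so $y_T=0$. Consequently, $y_t=w'_t-w_t$ is non-negative on $\Gamma_t$ and non-positive on $\Gamma'_t$. By \eqref{eq:rho}, for almost every $t$,
\[
\partial_ty_t=\tfrac12\Delta y_t-\nu\,(\bone_{\Gamma_t}-\bone_{\Gamma'_t})\quad\text{in }L^2(\RR^d).
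\]
Multiplying by $y_t$ and integrating, we see that $\|y_t\|_{L^2}$ is non-increasing. Hence, $y\equiv0$, and $\nu=0$ a.e.\ on $\Gamma_t\Delta\Gamma'_t$ for all $t$ in a countable dense set.

On the event $\{\tau<\tau'\wedge T\}$, the point $W_{T\wedge\tau}=W_\tau$ lies in $\Gamma_t\setminus\Gamma'_t$ for all $t>\tau$ close to $\tau$, by right-continuity. Since this point has the density $\nu$, the event is null. By symmetry, $\tau\wedge T=\tau'\wedge T$ almost surely.
\end{proof}

If $\Gamma_{0-}$ is polar, then $\Gamma_t\equiv\Gamma_{0-}$ and unabsorbed Brownian motion solve the Stefan problem. MDLA never selects this solution.

\begin{corollary}\label{cor:nucl}
In the setting of Theorem \ref{thm:main}, $\Leb(\Gamma_t)\ge\bP(\tau\le t)>0$ for every $t\in(0,T]$, even if each seed is a single cube.
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{eq:growth}. If $\bP(\tau\le t)=0$, then $u$ is the free heat flow of $u_0$ on $[0,t]$, and $\int_0^tu(s,\cdot)\,\dd s$ is locally bounded away from $0$. This contradicts \eqref{eq:quadlim} at time $0$ near any point of $\Gamma_{0-}$.
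\end{proof}

\appendix

\section{}

The power of $N$ in Theorem \ref{thm:rate}(a) is attained even when no absorption takes place. In equilibrium, the order of these fluctuations was found by \textsc{Kipnis} \cite{Kip}. We include the short lower bound needed here.

\begin{proposition}\label{prop:opt}
Let $N=n^d$ be large, and start the particles from $\{1,\ldots,n\}^d$ in microscopic units. If the seed is a sufficiently remote site, then
\[
\EE\big[(v_H(0)-\wh v_H(0))^2\big]\ge cH^{2\alpha}.
\]
Consequently, Theorem \ref{thm:rate}(a) fails with $o(N^{-1/(d\vee2)})$ in place of $\delta_N$.
\end{proposition}

\begin{proof}
For fixed $N$, the expectation converges to its value for $A\equiv\varnothing$ as the seed moves to infinity. So, take $A\equiv\varnothing$ and $t=H$. Then $\Psi=\Phi$ is deterministic, and \eqref{eq:dual} and \eqref{eq:QV} give
\[
\EE\big[(v_H(0)-\wh v_H(0))^2\big]=\frac12\int_0^H\sum_{\text{bonds }\{y,z\}}\EE\big[(\eta_s(y)-\eta_s(z))^2\big]\big(\Phi_s(y)-\Phi_s(z)\big)^2\,\dd s.
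\]
Let $s\in[H/2,3H/4]$. By the Central Limit Theorem, $\EE[\eta_s]=P_s\rho_0$ lies in $[c,1-c]$ on $B(0,\sqrt H+1)$. The symmetric exclusion process with a deterministic initial state has non-positive pair correlations \cite[Chapter VIII, Proposition 1.7]{Lig}. Hence, $\EE[(\eta_s(y)-\eta_s(z))^2]\ge c$ for all bonds in that ball.

For $d\ge2$, we have $-L\Phi_s(0)=1-p_{H-s}(0)\ge1/2$, so the bonds at the origin contribute at least $cH$. For $d=1$, summing $L\Phi_s=p_{H-s}-\bone_{\{0\}}$ over $(y,\infty)$ gives
\[
\Phi_s(y)-\Phi_s(y+1)=2\,\bP_0(S_{H-s}>y)\ge c,\qquad0\le y\le\sqrt H,
\]
so these bonds contribute at least $cH^{3/2}$.

Finally, $|v_H(0)-\wh v_H(0)|\le H\le TN^2$. A bound $o(H^\alpha)$ holding with probability $1-N^{-4}$ would therefore make the second moment $o(H^{2\alpha})$.
\end{proof}

\end{document}
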